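# Oscillations of the Echo Amplitude in Glasses in a Magnetic Field beyond the Weak Dipole-Dipole Interaction Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetic field dependence of the two-pulse echo in glasses with dipole-coupled nuclear spins has so far been known analytically only for a weak interaction and a short pulse delay. We show that the known universal function is the first term of an expansion in which every order is a finite sum of universal functions. The remainder is bounded uniformly in the field and in the number of spins. For arbitrary delays and tunneling displacements, the leading high-field oscillations contain only the first, second and fourth harmonics of the Larmor phase. For small displacements, their amplitudes obey a parameter-free relation. In two cases the small-displacement echo is found at all fields and delays. For a rigidly rotating cluster it is an integral over the NMR spectra of the cluster, and for a proton pair it is a single integral of elementary functions.

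## I. Introduction

The dielectric response of a cold glass is governed by two-level systems (TLS's), which are groups of atoms tunneling between two configurations [1]. Two microwave pulses separated by a delay $\tau$ make these systems emit an echo at time $2\tau$. Near 10 mK, the echo amplitude depends nonmonotonically on a weak magnetic field, even in nonmagnetic glasses [2]. Würger, Fleischmann and Enss [3] traced this effect to nuclear quadrupole moments. Isotope substitution in glycerol confirmed their explanation [4], and the theory was developed further in [5, 6].

A weaker effect survives in ordinary glycerol, where the protons have no quadrupole moment. Bazrafshan et al. [7] attributed it to the dipole-dipole interaction of the protons. They computed the echo numerically for a molecule that rotates as a whole. The tunneling motion was later probed in partially deuterated samples [8].

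Shumilin and Parshin [9] obtained a formula that requires no model of the motion. With $\hbar=1$, it reads

$$
P=1-4C\,[f(x)+f(2x)],\qquad f(y)=\frac{\sin^4(y/2)}{y^2},\qquad x=\omega\tau .
\tag{1}
$$

Here $\omega=2\mu H$ is the Larmor frequency and $C$ is a fitted constant. They assumed small displacements, a dipolar energy $E_d\ll\omega$, and $E_d\tau\ll1$. Beltukov and Parshin [10] treated the three-pulse echo in a similar approximation. To our knowledge, the dipolar problem outside this limit has been studied only numerically. The measurements already reach outside it: Eq. (1) departs from the data below about 1 mT, and more so at $\tau=8\,\mu$s than at $3.5\,\mu$s [9].

Our aim is to remove these restrictions. Section III extends Eq. (1) to all orders in $E_d\tau$, for any field, geometry and number of spins [Eqs. (11) and (12)]. Section IV gives the high-field oscillations without expanding in $E_d\tau$ or in the displacement [Eq. (18)]. Section V treats arbitrary fields and delays for a rigid cluster and for a pair [Eqs. (21) and (25)].

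## II. General expression for the echo amplitude

We use the model of [9], with $N$ identical spins $1/2$ and total spin $\mathbf J=\sum_j\mathbf I_j$. The dipolar Hamiltonians in the two wells are

$$
D^{(1,2)}=\frac23\sum_{j<l}b_{jl}\left[\mathbf I_j\cdot\mathbf I_l-3(\mathbf I_j\cdot\mathbf e_{jl})(\mathbf I_l\cdot\mathbf e_{jl})\right],\qquad b_{jl}=\frac{6\mu^2}{r_{jl}^3}.
$$

The distances $r_{jl}$ and the unit vectors $\mathbf e_{jl}$ depend on the well. Let $\lambda=\Delta/E$ be the ratio of the TLS asymmetry to its energy. In the upper and lower states of the TLS, the nuclei have the Hamiltonians

$$
\mathcal H_\pm=\omega J_z+D\pm v,\qquad D=\frac{D^{(1)}+D^{(2)}}2,\qquad v=\lambda\,\frac{D^{(1)}-D^{(2)}}2 .
\tag{2}
$$

As in the earlier work, the pulses are short, the nuclear levels are equally populated, and $E$ is much larger than the nuclear splittings.

Put $U_\pm=e^{-i\mathcal H_\pm\tau}$, $\operatorname{tr}=2^{-N}\operatorname{Tr}$, $(A|B)=\operatorname{tr}A^\dagger B$ and $\|A\|^2=(A|A)$. During the first interval, the coherence between the TLS levels is multiplied by $U_-$ on the left and $U_+^\dagger$ on the right. The second pulse interchanges the levels. Relative to its value without spins, the echo is therefore

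$$
P=\langle p\rangle,\qquad p=\operatorname{tr}\,U_+^\dagger U_-^\dagger U_+U_- ,
\tag{3}
$$

where the brackets denote the isotropic average over orientations of the TLS. This is the operator form of the formula of [5], familiar from electron spin echoes [11].

Time reversal replaces $U_\pm(\omega)$ by $U_\pm^\dagger(-\omega)$, so that $p(\omega)^*=p(-\omega)$. Isotropy makes $P$ even in $\omega$, and hence real.

Let $\Pi_q$ project an operator onto its part that changes $J_z$ by $q$, and write $D_q=\Pi_qD$ and $v_q=\Pi_qv$. A rotation of the TLS is equivalent to a rotation of its spins, under which $D$ and $v$ transform with rank two. Thus $|q|\le2$, and the orthogonality of the Wigner matrices gives

$$
\langle\|v_q\|^2\rangle=\frac{\|v\|^2}{5},\qquad
\|v\|^2=\frac{\lambda^2}{24}\sum_{j<l}\left[b_1^2+b_2^2-b_1b_2(3\cos^2\varphi-1)\right]_{jl}.
\tag{4}
$$

Here $b_{1,2}$ are the values of $b_{jl}$ in the two wells, and $\varphi$ is the angle through which the bond turns. The second formula follows from the orthogonality of terms belonging to different bonds.

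We next estimate the error of perturbation theory in $v$. Let $\varepsilon_{nm}=E_n-E_m$ be the level differences of $W=\omega J_z+D$. Since $1-\operatorname{Re}p=\frac12\|[U_+,U_-]\|^2$, the commutator is needed only to first order. Its matrix elements then have modulus $8|v_{nm}|\sin^2(\varepsilon_{nm}\tau/2)/|\varepsilon_{nm}|$. The second-order part of $1-P$ is thus the known expression [5, 9]

$$
\Phi=32\Big\langle2^{-N}\sum_{n,m}|v_{nm}|^2F(\varepsilon_{nm})\Big\rangle,\qquad F(\varepsilon)=\tau^2f(\varepsilon\tau).
\tag{5}
$$

Now replace $v$ by $\eta v$. Changing the sign of $\eta$ conjugates $p$, so $\operatorname{Re}p$ is even in $\eta$. Each derivative with respect to $\eta$ inserts $\pm iv$ at some point of a path of total duration $4\tau$. By Hölder's inequality, the fourth derivative is at most $(4\tau)^4\operatorname{tr}v^4$ in modulus. Taylor's formula gives

$$
|1-P-\Phi|\le\tfrac{32}{3}\,\tau^4\operatorname{tr}v^4\le864\,\tau^4\|v\|^4 .
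\tag{6}
$$

The last step uses quantum hypercontractivity [12]: a Hermitian combination $A$ of products of two Pauli matrices on different spins obeys $\operatorname{tr}A^4\le81(\operatorname{tr}A^2)^2$ for every $N$.

## III. Expansion in the dipole-dipole interaction at an arbitrary field

Introduce $L=[W,\cdot\,]=L_0+L_D$, with $L_0=\omega[J_z,\cdot\,]$ and $L_D=[D,\cdot\,]$. Both are self-adjoint for the product $(A|B)$. Direct integration gives $16F(\varepsilon)=\int\chi(t)e^{i\varepsilon t}dt$, where $\chi=2\tau-3|t|$ for $|t|\le\tau$, $\chi=|t|-2\tau$ for $\tau\le|t|\le2\tau$, and $\chi=0$ otherwise. Hence

$$
\Phi=2\int_{-2\tau}^{2\tau}\chi(t)\,\big\langle(v|e^{iLt}|v)\big\rangle\,dt,\qquad|\chi(t)|\le2\tau-|t|.
\tag{7}
$$

This representation has no energy denominators, so it can be expanded in $L_D$ at any field, including zero.

The norm of $L_D$ grows with $N$. To avoid it, we classify operators by the number of spins they involve, as in the method of moments [13] and in studies of operator growth [14]. A product of Pauli matrices on $\ell$ different spins is said to have weight $\ell$. The operator $v$ has weight two, and $L_0$ preserves weight.

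A Pauli product on spins $j,l$ fails to commute with another Pauli product in only two cases:

- The other product contains exactly one of these spins, with a different Pauli matrix. The commutator then has one spin more.
- It contains both spins, and the matrices agree on exactly one. The commutator then has one spin fewer.

Therefore $L_D=L^++L^-$, where $L^\pm$ changes the weight by $\pm1$ and $L^-=(L^+)^\dagger$.

Let $D_{jl}$ be the term of $D$ belonging to a bond, and define the local dipolar frequency

$$
\Omega^2=4\max_j\sum_l\|D_{jl}\|^2\le\frac23\max_j\sum_l\max(b_1^2,b_2^2)_{jl}.
\tag{8}
$$

The sum falls off as $r^{-6}$, so $\Omega$ stays finite in an infinite glass.

Take an operator $O=\sum_TO_T$ of weight $\ell$, where $O_T$ involves exactly the spins in the set $T$. Write $D_{jl}=\sum_\alpha\sigma_l^\alpha(\mathbf a_\alpha\cdot\boldsymbol\sigma_j)$. For $j\in T$ and $l\notin T$, the three contributions to $[D_{jl},O_T]$ are orthogonal, and each has norm at most $2|\mathbf a_\alpha|\,\|O_T\|$. Thus $\|[D_{jl},O_T]\|\le2\|D_{jl}\|\,\|O_T\|$.

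A given set of $\ell+1$ spins receives $\ell(\ell+1)$ such commutators, and different sets are orthogonal. The Cauchy–Schwarz inequality yields

$$
\|L^+O\|^2\le\ell(\ell+1)\sum_T\sum_{j\in T,\;l\notin T}4\|D_{jl}\|^2\|O_T\|^2\le\ell^2(\ell+1)\,\Omega^2\|O\|^2 .
\tag{9}
$$

By adjointness, $\|L^-O\|^2\le(\ell-1)^2\ell\,\Omega^2\|O\|^2$. On operators of weight at most $\ell$, the norm of $L_D$ is therefore at most $2\Omega\ell\sqrt{\ell+1}$.

We apply Duhamel's formula to $e^{iLt}$ a total of $2m$ times, alternately from the left and from the right. This produces the Dyson terms of order below $2m$ and a remainder. The remainder is an integral over a simplex of volume $|t|^{2m}/(2m)!$. Its integrand contains one full propagator, which is unitary. On each side of it stand $m$ factors $L_D$ separated by Zeeman propagators.

Let these two groups of factors act on the two copies of $v$. The remainder in $(v|e^{iLt}|v)$ is then at most

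$$
\frac{|t|^{2m}}{(2m)!}\,\|v\|^2\prod_{\ell=2}^{m+1}4\ell^2(\ell+1)\,\Omega^2 .
\tag{10}
$$

The Dyson terms of odd order vanish, because an odd number of factors $L_D$ cannot return the weight to two.

In the even terms we insert $L_0=\omega\sum_qq\Pi_q$. By the Hermite–Genocchi formula [15], the time-ordered integrals are divided differences of $e^{i\varepsilon t}$ at the points $\varepsilon=q_j\omega$. Integration against $\chi$ turns them into divided differences of $F$. We denote a divided difference of $f$ by $f[y_0,\dots,y_{2n}]$, with derivatives understood at coinciding points. For every $m\ge1$ we arrive at

$$
\Phi=\sum_{n=0}^{m-1}\Phi_n+R_m,\qquad
\Phi_n=32\,\tau^{2n+2}\sum_{q_0,\dots,q_{2n}}M_{q_0\dots q_{2n}}\,f[q_0x,\dots,q_{2n}x],
\tag{11}
$$

where

$$
M_{q_0\dots q_{2n}}=\big\langle(v|\Pi_{q_0}L_D\Pi_{q_1}L_D\cdots L_D\Pi_{q_{2n}}|v)\big\rangle .
$$

An operator of weight $\ell$ changes $J_z$ by at most $\ell$. Hence $|q_j|\le2+\min(j,2n-j)$, and the sum is finite.

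Inserting (10) into (7) and using $\int_0^{2\tau}(2\tau-t)\,t^{2m}dt/(2m)!=(2\tau)^{2m+2}/(2m+2)!$, we obtain

$$
|R_m|\le K_m\,(\Omega\tau)^{2m}\,\tau^2\|v\|^2,\qquad K_m=2^{4m+3}\,\frac{[(m+1)!]^2\,(m+2)!}{(2m+2)!}.
\tag{12}
$$

For $m=1$, the weight-one and weight-three parts of the commutator are orthogonal. The product in (10) can then be replaced by $14\Omega^2$, which lowers $K_1$ to $112/3$.

Thus the echo is universal at every order. The microscopic structure enters only through finitely many numbers $M$, which depend on neither $H$ nor $\tau$. The constants $K_m$ depend on neither the field, the geometry nor $N$.

By Eq. (4), the first term is

$$
\Phi_0=\frac{64}5\,\tau^2\|v\|^2\,[f(x)+f(2x)]=\frac{2\|v\|^2}{5\omega^2}\,(15-16\cos x+\cos4x).
\tag{13}
$$

This is Eq. (1) with $C=\frac{16}5\tau^2\|v\|^2$. By (6) and (12), its error is small compared with the depth of the first echo minimum whenever $\Omega\tau\ll1$ and $C\ll1$. Neither $E_d\ll\omega$ nor a small displacement is needed for this.

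For $n=1$ we expand the divided differences, using that $f$ is even, $f(0)=f'(0)=0$ and $f''(0)=1/8$. The complete first correction consists of eight functions:

$$
\Phi_1=\tau^4\left\{\alpha_0+\sum_{q=1}^2\left[\alpha_qf''(qx)+\beta_q\frac{f'(qx)}x\right]+\sum_{q=1}^3\gamma_q\frac{f(qx)}{x^2}\right\}.
\tag{14}
$$

The coefficients are rational combinations of the $M_{q_0q_1q_2}$. In particular,

$$
\alpha_0=2\langle\|[D_0,v_0]\|^2\rangle,\qquad
\alpha_{1,2}=32\langle\|[D_0,v_{1,2}]\|^2\rangle,\qquad
\gamma_3=64\big\langle\|[D_1,v_2]+\tfrac12[D_2,v_1]\|^2\big\rangle .
$$

The term $\alpha_0$ is an echo loss that persists at high fields, and $\gamma_3$ describes the simultaneous flip of three spins. Both vanish for a pair, so the reduction to independent pairs used in [9] does not extend to this order.

At $H=0$ we have $\Phi_0=0$ and $\Phi_1=2\tau^4\|[D,v]\|^2$. The power of $\Omega\tau$ in the error of Eq. (13) therefore cannot be improved.

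## IV. High-field oscillations at an arbitrary delay

We now keep $D\tau$ and $v\tau$ to all orders and expand in $z=1/\omega$ for a fixed finite cluster.

For small $z$, the spectral projector $\mathcal P_M(z)$ of $J_z+z(D\pm v)$ onto the eigenvalues near $M$ is analytic in $z$ [16]. Put $Z=\sum_M\mathcal P_M(z)\mathcal P_M(0)$. The operator $Q_\pm=Z(Z^\dagger Z)^{-1/2}$ is unitary and analytic, and

$$
Q_\pm^\dagger\mathcal H_\pm Q_\pm=\omega J_z+K_\pm(z),\qquad[J_z,K_\pm]=0 .
$$

First-order perturbation theory gives $K_\pm(0)=D_0\pm v_0$ and $Q_\pm=1-z\sum_{q\ne0}(D_q\pm v_q)/q+O(z^2)$.

Define $R=e^{-ixJ_z}$, $s_\pm=e^{-iK_\pm\tau}$, $u_\pm=Rs_\pm$ and $e^X=Q_+^\dagger Q_-$. Equation (3) becomes

$$
p=\operatorname{tr}\left[u_+^\dagger e^{X}u_-^\dagger e^{-X}u_+e^{X}u_-e^{-X}\right],\qquad X=2z\sum_{q\ne0}\frac{v_q}q+O(z^2).
\tag{15}
$$

Treat $x$ and $z$ as independent variables, and expand the four exponentials to second order in $X$. Since $R$ is unitary, the error is $O(z^3)$ uniformly in $x$.

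The operator $R$ commutes with $s_\pm$. It therefore cancels from every term in which $X$ comes from at most one exponential. It also cancels when the two factors $X$ come from the first and third exponentials. Together these terms form an analytic function of $z$ that does not contain $x$.

Five terms remain. Each has the form

$$
\mp\operatorname{tr}\left[YR^{-\nu}XR^\nu Y'X\right]=\pm4z^2\sum_{q\ne0}\frac{e^{i\nu qx}}{q^2}\operatorname{tr}\left[Yv_qY'v_q^\dagger\right]+O(z^3).
\tag{16}
$$

The upper sign applies to the first four rows of the table and the lower sign to the last. To this accuracy, $s_\pm$ may be taken at $z=0$.

| Exponentials | $Y$ | $Y'$ | $\nu$ |
|---|---|---|---|
| 1, 2 | $s_+s_-s_+^\dagger$ | $s_-^\dagger$ | $-1$ |
| 2, 3 | $s_-s_+^\dagger s_-^\dagger$ | $s_+$ | $1$ |
| 3, 4 | $s_+^\dagger s_-^\dagger s_+$ | $s_-$ | $1$ |
| 1, 4 | $s_+^\dagger$ | $s_-^\dagger s_+s_-$ | $1$ |
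| 2, 4 | $s_+^\dagger s_-^\dagger$ | $s_+s_-$ | $2$ |

For each row and for $q=1,2$, form the number

$$
\frac5{2\|v\|^2}\Big\langle\operatorname{Re}\operatorname{tr}\left[Yv_qY'v_q^\dagger+Yv_q^\dagger Y'v_q\right]\Big\rangle .
\tag{17}
$$

Let $g_q(\tau)$ be its mean over the first four rows, and $h_q(\tau)$ its value for the last row. Since $Y$ and $Y'$ are unitary, the Cauchy–Schwarz inequality and Eq. (4) give $|g_q|\le1$ and $|h_q|\le1$.

The expansion holds for both signs of $\omega$, and $P$ is real and even. Averaging over the two signs removes the term linear in $z$ and replaces $e^{i\nu qx}$ by $\cos\nu qx$. The result is

$$
1-P=A(\tau)+\frac{B(\tau)}{\omega^2}+\frac{8\|v\|^2}{5\omega^2}\left[a_1\cos x+a_2\cos2x+a_4\cos4x\right]+O(\omega^{-3}),
\tag{18}
$$

$$
a_1=-4g_1,\qquad a_2=h_1-g_2,\qquad a_4=h_2/4 .
$$

Here $A=1-\langle\operatorname{Re}\operatorname{tr}s_+^\dagger s_-^\dagger s_+s_-\rangle$, and $B$ is independent of the field.

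A smooth $H^{-2}$ approach to saturation was found for quadrupolar nuclei in [3, 6]. Equation (18) also determines the oscillations. For any delay, geometry and displacement, they have no phase shift and no third harmonic at this order, and their period in $H$ scales as $1/\tau$.

As $\tau\to0$, all $g_q$ and $h_q$ tend to one, and the amplitudes of Eq. (13) are recovered. At no delay can the first or fourth harmonic exceed these amplitudes. The second harmonic cancels in Eq. (13), so its appearance signals directly that $E_d\tau$ is not small.

To leading order in $v$, we may put $s_\pm=e^{-iD_0\tau}$ in (17). Then $g_q(\tau)=G_q(\tau)$ and $h_q(\tau)=G_q(2\tau)$, where

$$
G_q(t)=\frac5{\|v\|^2}\big\langle\operatorname{Re}\operatorname{tr}\,e^{iD_0t}v_qe^{-iD_0t}v_q^\dagger\big\rangle .
$$

Eliminating $G_1$ and $G_2$ gives

$$
a_2(\tau)=-\tfrac14\,a_1(2\tau)-4\,a_4(\tau/2).
\tag{19}
$$

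This relation holds for any $E_d\tau$ and contains no property of the TLS.

For an isolated pair, $s_\pm$ are diagonal in the basis $|J,M\rangle$ and take equal values at $M=\pm1$. Hence $A=0$ and $g_2=h_2=1$ for any delay and displacement. The functions $g_1$ and $h_1$ are weighted averages of cosines whose frequencies are nonconstant quadratic forms of the field direction. They tend to zero at long delays by the Riemann–Lebesgue lemma. The bracket in (18) then becomes $-\cos2x+\frac14\cos4x$, so the period of the oscillations is halved.

## V. Echo amplitude at an arbitrary field and delay

Let the nuclear positions in the two wells be $\mathbf r_j\pm\delta\mathbf r_j/2$, with small $\delta\mathbf r_j$. Up to relative corrections of order $\delta r^2$, we may evaluate $D$ at the midpoint and put $v=\lambda\,\delta D/2$, where $\delta D$ is the linear variation of $D$. By Eqs. (6) and (7), the resulting $\Phi$ differs from $1-P$ by $O(\delta r^4)$, uniformly in the field.

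### A. Rigid cluster

Suppose that the cluster turns through a small angle $\theta$ about an axis distributed isotropically relative to the cluster. We also allow a uniform dilation $\kappa$, so that $\delta\mathbf r_j=\boldsymbol\theta\times\mathbf r_j+\kappa\mathbf r_j$. Then

$$
\delta D=-i[\boldsymbol\theta\cdot\mathbf J,D]-3\kappa D .
$$

We eliminate $D$ by writing $D=W-\omega J_z$. Chudnovsky, Garanin and Schilling used this device for spin-phonon relaxation [17]. For $\varepsilon_{nm}\ne0$ it gives

$$
[D,J_z]_{nm}=\varepsilon_{nm}(J_z)_{nm},\qquad
[D,J_\pm]_{nm}=(\varepsilon_{nm}\mp\omega)(J_\pm)_{nm},\qquad
D_{nm}=-\omega(J_z)_{nm}.
\tag{20}
$$

Terms with $\varepsilon_{nm}=0$ drop out of (5), because $F(0)=0$.

Averaging over the axis removes the cross term between rotation and dilation. The rotational part of $|\delta D_{nm}|^2$ becomes

$$
\frac{\theta^2}3\left(|[D,J_z]_{nm}|^2+\tfrac12|[D,J_+]_{nm}|^2+\tfrac12|[D,J_-]_{nm}|^2\right).
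$$

The last two terms contribute equally to (5), as is seen by exchanging $n$ and $m$.

The NMR powder spectra of the cluster in the same field are defined by

$$
\int e^{i\varepsilon t}S_\parallel(\varepsilon)\,d\varepsilon=\langle\operatorname{tr}J_z(t)J_z\rangle,\qquad
\int e^{i\varepsilon t}S_\perp(\varepsilon)\,d\varepsilon=\langle\operatorname{tr}J_+(t)J_-\rangle,
$$

where the evolution is generated by $W$. Substituting (20) into (5), we obtain

$$
\Phi=8\lambda^2\int d\varepsilon\,F(\varepsilon)\left[\Big(\frac{\theta^2\varepsilon^2}3+9\kappa^2\omega^2\Big)S_\parallel(\varepsilon)+\frac{\theta^2(\varepsilon-\omega)^2}3\,S_\perp(\varepsilon)\right].
\tag{21}
$$

This holds for any number of spins, any field and any delay. For a pure rotation, the NMR spectra fix the entire function $\Phi(H,\tau)$ up to one factor. The rotation hypothesis, which was used in [7] and questioned in [9], can thus be tested without diagonalizing a many-spin Hamiltonian.

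### B. Pair of protons

For two spins, no assumption about the motion is needed. The singlet decouples from the triplet. In the Cartesian basis of the triplet, $J_z$ is imaginary and antisymmetric, and the bond direction $\mathbf e$ defines a real state $|e\rangle$. Dropping multiples of the identity, we have

$$
W=\omega J_z+b|e\rangle\langle e|,\qquad
\delta D=\delta b\,|e\rangle\langle e|+b\varphi\,\big(|u\rangle\langle e|+|e\rangle\langle u|\big),
$$

where $\mathbf u\perp\mathbf e$ is the direction in which the bond turns.

Put $c=e_z$ and

$$
\mathcal G(E)=\langle e|(E-\omega J_z)^{-1}|e\rangle=\frac{E^2-c^2\omega^2}{E(E^2-\omega^2)} .
$$

For $\omega\ne0$ and $0<c<1$, the levels satisfy $b\,\mathcal G(E)=1$. This is the cubic $E^3-bE^2-\omega^2E+b\omega^2c^2=0$, familiar from the resonance of molecular triplets [18]. Its roots, labeled by $k=0,1,2$, are

$$
E_k=\frac b3+\frac23\sqrt{b^2+3\omega^2}\,\cos\frac{\psi+2\pi k}3,\qquad
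\cos\psi=\frac{b\,[2b^2+9\omega^2(1-3c^2)]}{2(b^2+3\omega^2)^{3/2}} .
\tag{22}
$$

The weights $w_k=|\langle e|k\rangle|^2$ are the residues of $\mathcal G/(1-b\mathcal G)$:

$$
w_k=\frac{E_k^2-c^2\omega^2}{3E_k^2-2bE_k-\omega^2}.
\tag{23}
$$

The normalized eigenvectors are $\boldsymbol\xi_k=b\sqrt{w_k}\,(E_k-\omega J_z)^{-1}\mathbf e$. Let $n,m,k$ be three different indices, so that $E_n+E_m=b-E_k$. The antisymmetry of $J_z$ and a partial fraction decomposition give the product without complex conjugation:

$$
\boldsymbol\xi_n^{T}\boldsymbol\xi_m=b^2\sqrt{w_nw_m}\;\frac{\mathcal G(E_n)+\mathcal G(E_m)}{E_n+E_m}=\frac{2b\sqrt{w_nw_m}}{b-E_k}.
$$

With $u_n=\mathbf u\cdot\boldsymbol\xi_n$, the rotational matrix element is $b\varphi\,(u_n^*\sqrt{w_m}+u_m\sqrt{w_n})$. Averaging over the direction of $\mathbf u$ around the bond gives

$$
\overline{u_n}=0,\qquad 2\,\overline{|u_n|^2}=1-w_n,\qquad 2\,\overline{u_nu_m}=\boldsymbol\xi_n^T\boldsymbol\xi_m-\sqrt{w_nw_m}.
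$$

Using $w_n+w_m=1-w_k$, we find

$$
\overline{|\delta D_{nm}|^2}=\delta b^2\,w_nw_m+\frac{b^2\varphi^2}2\left[1-w_k+\frac{4E_k\,w_nw_m}{b-E_k}\right].
\tag{24}
$$

By Eq. (4), $\|v\|^2=\lambda^2(\delta b^2+3b^2\varphi^2)/24$. The share of rotation in this sum is

$$
\rho=\frac{\delta r_\perp^2}{\delta r_\perp^2+3\,\delta r_\parallel^2},
$$

where the relative displacement is resolved across and along the bond. Equation (5) becomes

$$
\Phi=16\|v\|^2\int_0^1dc\sum_{k=0}^2\left\{\rho\,(1-w_k)+w_nw_m\left[6(1-\rho)+\frac{4\rho E_k}{b-E_k}\right]\right\}F(E_n-E_m).
\tag{25}
$$

Together with (22) and (23), this gives the echo at every field and delay.

As a check, let $b\to0$. The levels tend to $0$ and $\pm\omega$, with weights $c^2$ and $(1-c^2)/2$, and the middle level behaves as $bc^2$. The coefficients of $F(\omega)$ and $F(2\omega)$ both integrate to $64\|v\|^2/5$ for every $\rho$, in agreement with Eq. (13).

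At zero field, stretching commutes with $W$, while rotation connects levels separated by $b$. Therefore

$$
\Phi(H=0)=32\,\rho\,\|v\|^2\,\frac{\sin^4(b\tau/2)}{b^2},
\tag{26}
$$

whereas Eq. (1) predicts no loss. The high-field oscillations measure $\|v\|^2$, so their comparison with (26) measures $\rho$. A rigid bond has $\rho=1$. An ensemble of isotropic relative displacements has an effective $\rho=2/5$.

For a CH$_2$ group, $r\approx1.8$ Å and $b\approx1.9\times10^5$ s$^{-1}$. The maximum of $\Phi_0$ is about $2.7\,\tau^2\|v\|^2$. The ratio of (26) to this maximum is about $0.3\rho$ at $\tau=3.5\,\mu$s and $1.2\rho$ at $8\,\mu$s. Equation (25) thus predicts a sizable low-field departure from Eq. (1) that grows between these two delays. This is the trend reported in [9]. We have not refitted the data.

### C. Applicability Conditions

All results refer to the model (2) and neglect relaxation. Any decay unrelated to the nuclei must be divided out before different delays are compared, as in Eq. (19). The forms (11), (18) and (19) survive summation over a fixed ensemble of TLS's, because they are linear in the structure-dependent amplitudes.

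The expansion (11) describes the echo when the modulation is shallow, $\tau\|v\|\ll1$, and its first terms suffice when $\Omega\tau\ll1$. Since (6) and (12) do not contain $N$, the stationary protons surrounding the TLS may be included. The numerical constants in these bounds are worst-case values.

Equation (18) is an asymptotic statement at fixed $N$ and $\tau$, and its remainder is not claimed to be uniform in them. Equations (21) and (25) neglect the coupling of the cluster to outside spins. For a deformable cluster of three or more spins, with both $\Omega\tau\gtrsim1$ and $\omega\lesssim\Omega$, we have the series (11), which converges for finite $N$, but no closed form.

In summary, the universality of the dipolar echo extends well beyond the limit in which it was found. It holds order by order at all fields, and it fixes the harmonic content of the high-field oscillations at all delays. Where the field and the dipolar interaction are comparable, the echo of a rigid cluster follows from its NMR spectra, and the echo of a proton pair distinguishes rotation of the bond from stretching.
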